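\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bu}{\bar u}
\newcommand{\br}{\bar\rho}
\newcommand{\BP}{\dot B^{-1+\frac3p}_{p,\infty}}
\allowdisplaybreaks

\begin{document}

\title[The inhomogeneous Navier-Stokes system]
{Global well-posedness of the inhomogeneous Navier-Stokes system by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hao, Shao, Wei, Zhang and Zhang on Cannone-Meyer-Planchon solutions of the 3-D inhomogeneous incompressible Navier-Stokes system. The initial density is close to $1$ in $L^\infty$, and the initial momentum is small in $\BP(\R^3)$ with $3<p<\infty$. Existence and uniqueness both follow from one contraction estimate in Eulerian variables. It rests on an identity that writes the difference of the inertial terms of two flows as a space-time divergence. We recover every estimate of the original theorem. Uniqueness, proved there for $3<p<6$, is obtained for all $3<p<\infty$ and in a larger class.
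\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for a viscous incompressible fluid of variable density in $\R^+\times\R^3$:
\begin{equation}\label{INS}
\left\{
\begin{array}{l}
\p_t\rho+u\cdot\nabla\rho=0,\\
\rho(\p_tu+u\cdot\nabla u)-\Delta u+\nabla P=0,\\
\dive u=0,\\
(\rho,\PP(\rho u))|_{t=0}=(\rho_0,m_0).
\end{array}
\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $P$. The operator $\PP$ is the Leray projector, so $m_0$ is always divergence-free. We call this system (INS); see \cite{Lions} for its background. Its solutions are mapped to solutions by
\begin{equation}\label{scaling}
(\rho,u,P)(t,x)\longmapsto(\rho,\lambda u,\lambda^2P)(\lambda^2t,\lambda x),\qquad\lambda>0,
\end{equation}
and the norms preserved by this map are called critical.

For constant density, the critical small data theorems of Fujita and Kato \cite{FK}, Kato \cite{Kato84}, Cannone, Meyer and Planchon \cite{CMP}, and Koch and Tataru \cite{KT} are all proved by iteration. For variable density this method meets an obstacle: the difference of two densities is one derivative less regular than the densities themselves. The critical theory for (INS) began with Danchin \cite{Danchin}. Danchin and Mucha \cite{DM} later obtained a contraction in Lagrangian coordinates, for velocities with $\nabla u\in L^1(0,T;L^\infty)$.

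Critical velocities with merely bounded densities were treated by Huang, Paicu and Zhang \cite{HPZ}, Zhang \cite{Zhang}, and Danchin and Wang \cite{DW}. Hao, Shao, Wei and Zhang \cite{HSWZ} showed how to prove uniqueness when $\nabla u\notin L^1(0,T;L^\infty)$. Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} then extended the Cannone-Meyer-Planchon theorem to (INS). Existence results in the direction of the Koch-Tataru theorem can be found in \cite{DV,HNSWZZ}, and the global result of \cite{HNSWZZ} relies on that extension.

\subsection{Main results}

Throughout, $p\in(3,\infty)$ and $\frac3p+\frac2q=1$, so that $q>2$. We write
\[
[u]:=\operatorname*{ess\,sup}_{t>0}t^{\frac1q}\|u(t)\|_{L^p},\qquad
D_ug:=\p_tg+\p_j(u_jg),\qquad \dot u:=u_t+u\cdot\nabla u.
\]
Functions on $\R^+\times\R^3$ are extended by zero to $t<0$, and $\delta_0$ is the Dirac mass at $t=0$.

\begin{defi}
A pair $(\rho,u)$ is \emph{admissible} if $\|\rho-1\|_{L^\infty}\le1$, $[u]<\infty$, $\dive u=0$ and
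\begin{equation}\label{mass}
D_u\rho=\delta_0\,\rho_0\quad\text{in }\mathcal D'(\R\times\R^3).
\end{equation}
It is a \emph{weak solution} of \eqref{INS} if in addition
\begin{equation}\label{momentum}
\PP D_u(\rho u)-\Delta u=\delta_0\,m_0\quad\text{in }\mathcal D'(\R\times\R^3).
\end{equation}
A weak solution is \emph{strong} if the second equation of \eqref{INS} holds almost everywhere, with $u_t,\nabla^2u,\nabla P\in L^2_{\rm loc}(\R^+;L^p)$.
\end{defi}

Since $q>2$, the fluxes $\rho u$ and $\rho u_ju$ are locally integrable up to $t=0$. Hence \eqref{mass} and \eqref{momentum} just say that the conservative form of (INS) holds for $t>0$ and that the data are attained in the sense of distributions.

The following statement contains the first main result of \cite{HSWZZ}, namely Theorem 1.2 there.

\begin{thm}\label{thm.main}
Let $p\in(3,\infty)$. There are constants $\varepsilon_0,\eta,C_0>0$, depending only on $p$, such that whenever
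\begin{equation}\label{small}
\|\rho_0-1\|_{L^\infty}+\|m_0\|_{\BP}<\varepsilon_0,
\end{equation}
problem \eqref{INS} has a global strong solution $(\rho,u,\nabla P)$ which satisfies:
\begin{itemize}
\item $\|\rho(t)-1\|_{L^\infty}=\|\rho_0-1\|_{L^\infty}$ for all $t>0$;
\item $\rho u,\ t\Delta u,\ t\nabla P,\ t\dot u,\ t^2\Delta\dot u\in L^{q,\infty}(\R^+;L^p)$;
\item $t^{1+\frac1{2q}}\Delta u,\ t^{1+\frac1{2q}}\nabla P\in L^{2q,\infty}(\R^+;L^p)$;
\item $tu,\ t^2\dot u\in L^\infty(\R^+;\dot B^{1+\frac3p}_{p,\infty})$ and $t^{1+\frac1{2q}}u\in L^\infty(\R^+;\dot B^{1+\frac3p+\frac1q}_{p,\infty})$;
\item $t^{\frac1q}\|u(t)\|_{L^p}+t^{\frac12+\frac1q}\|\nabla u(t)\|_{L^p}+t^{\frac12}\|u(t)\|_{L^\infty}+t\|\nabla u(t)\|_{L^\infty}\le C_0\varepsilon_0$ for all $t>0$.
\end{itemize}
It is the only solution with these properties. In fact, it is the only weak solution such that
\begin{equation}\label{class}
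\theta(\rho,u):=\|\rho-1\|_{L^\infty(\R^+\times\R^3)}+[u]\le\eta.
\end{equation}
\end{thm}

\begin{rmk}
In \cite{HSWZZ}, uniqueness is proved for $3<p<6$, among solutions having all the listed properties. Here $p$ is unrestricted and \eqref{class} involves no derivative of $u$. That paper also contains two other theorems, on Lions weak solutions and on data in $\dot B^{1/2}_{2,\infty}$ with large density variations. They are not treated here.
\end{rmk}

\begin{rmk}
Condition \eqref{class} is invariant under \eqref{scaling}. So the solution is forward self-similar when $\rho_0$ and $m_0$ are homogeneous of degrees $0$ and $-1$, for every $p\in(3,\infty)$.
\end{rmk}

\subsection{Difficulties and ideas}

The proof in \cite{HSWZZ} has three stages. Four successive a priori estimates are derived for smooth solutions, by means of O'Neil's inequality, maximal regularity in Lorentz spaces and a continuity argument. A solution is then obtained from the theory of (INS) for smooth data, by compactness. Uniqueness is proved separately.

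The delicate term in the last stage is $(\rho-\br)\dot{\bu}$, where $(\br,\bu)$ is a second solution. If $\rho-\br=-\dive F$, an integration by parts leaves $F\cdot\nabla\dot{\bu}$. This calls for the highest order estimate on $\bu$. Moreover, its $L^{p/2}$ norm scales like $t^{-\frac12-\frac2q}$, which is integrable at $t=0$ only if $p<6$.

Our main observation is that this term disappears when $F$ is well chosen. Put $w=u-\bu$ and let $F$ solve $D_{\bu}F=h$ with zero data, where $h=\rho w+F\cdot\nabla\bu$. Then $\rho-\br=-\dive F$ and
\begin{equation}\label{key}
D_u(\rho u)-D_{\bu}(\br\bu)=\p_th+\p_j\bigl(\rho w_jw+\bu_jh-F_j\dot{\bu}\bigr).
\end{equation}
The right-hand side is a pure divergence, so no restriction on $p$ arises. The identity uses only the two continuity equations, and its fluxes contain only first derivatives of $\bu$. It therefore applies to Picard iterates as well as to solutions, and it gives existence and uniqueness at once.

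We measure $t^{1/q}\|u(t)\|_{L^p}$ by its $L^r$ averages on the intervals $(T,2T)$, for one large $r$. Ordinary maximal regularity is then enough, and all the bounds of Theorem \ref{thm.main} follow from $u,t\dot u\in E$ for a single space $E$. The fact that $t\dot u\in E$ plays no role in the construction. We deduce it afterwards from a Neumann series, so smooth approximate solutions are never needed.

Several ingredients are borrowed. Lemma \ref{lem.heat}(ii) is a linear form of the idea of \cite{HSWZZ} to work with the equation for $\PP(\rho u)$. Time-weighted maximal regularity for (INS) appears in \cite{HPZ,DW}. Testing $\rho-\br$ against a transported function is the method of \cite{HSWZ,HSWZZ}. The formulas \eqref{g1} and \eqref{g2} for $\dot u$ are those of \cite{DW,HSWZZ}, in the tradition of Hoff \cite{Hoff}. The field $F$ is a nonlinear, mass-weighted version of the Lagrangian displacement of linear stability theory \cite{FR}. Contracting in a weak norm on a ball of a strong norm is a classical device; see \cite{Kato75}.

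\subsection{Notations}

\begin{itemize}
\item $\R^+=(0,\infty)$, and repeated indices are summed. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $p$.
\item $\Q=\mathrm{Id}-\PP=\nabla\Delta^{-1}\dive$. The operators $\PP$ and $\Q$ commute with derivatives and are bounded on $W^{k,a}(\R^3)$ for $k\in\mathbb Z$ and $1<a<\infty$. They thus act on all space-time derivatives of functions in $L^1_{\rm loc}(L^p)$ or $L^1_{\rm loc}(L^{p/2})$.
\item $\|f\|_{L^{k,\infty}(\R^+;L^p)}=\sup_{\lambda>0}\lambda\,|\{t>0:\|f(t)\|_{L^p}>\lambda\}|^{1/k}$. Besov spaces are defined as in \cite{BCD}.
\item By the \emph{Leibniz rule} we mean $\dive_{t,x}(gV)=g\dive_{t,x}V+V\cdot\nabla_{t,x}g$ on $\R^+\times\R^3$. It holds if $V,\dive_{t,x}V\in L^2_{\rm loc}$ and $g\in H^1_{\rm loc}$, as one sees by mollifying $g$.
\end{itemize}

Section \ref{sec.proof} contains the whole proof. The textbook facts on the heat equation and on Besov spaces that it uses are stated in Appendix \ref{app}.

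\section{Cannone-Meyer-Planchon solutions of (INS)}\label{sec.proof}

\subsection{Linear estimates}

Fix $r=4q$. Let $X$, $Y$ and $E$ be the Banach spaces of functions on $\R^+\times\R^3$ with norms
\begin{gather*}
\|f\|_X=\sup_{T>0}\Bigl(\int_T^{2T}\bigl(t^{\frac1q}\|f(t)\|_{L^p}\bigr)^r\frac{\mathrm dt}t\Bigr)^{\frac1r},\qquad
\|G\|_Y=\sup_{T>0}\Bigl(\int_T^{2T}\bigl(t^{\frac2q}\|G(t)\|_{L^{p/2}}\bigr)^r\frac{\mathrm dt}t\Bigr)^{\frac1r},\\
\|u\|_E=\|u\|_X+\|tu_t\|_X+\|t\nabla^2u\|_X.
\end{gather*}
No divergence condition is included. The norms of $X$ and $E$ are invariant under the scaling of $u$ in \eqref{scaling}, and the norm of $Y$ under that of $P$. Clearly
\begin{equation}\label{product}
\|f\|_X\le[f],\qquad\|fg\|_Y\le[f]\,\|g\|_X.
\end{equation}

\begin{lem}\label{lem.spaces}
Let $f\in X$, $G\in Y$, $u\in E$ and $t>0$. Then
\begin{gather}
\int_0^t(t/s)^{\frac12}\|f(s)\|_{L^p}\dd s\lesssim t^{1-\frac1q}\|f\|_X,\qquad
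\int_0^t\|G(s)\|_{L^{p/2}}\dd s\lesssim t^{1-\frac2q}\|G\|_Y,\label{sum}\\
\|f\|_{L^{q,\infty}(\R^+;L^p)}+\|t^{\frac1{2q}}f\|_{L^{2q,\infty}(\R^+;L^p)}\lesssim\|f\|_X.\label{lorentz}
\end{gather}
Moreover, $u\in C(\R^+;C^1_b(\R^3))\cap H^1_{\rm loc}(\R^+\times\R^3)$ and
\begin{equation}\label{pointwise}
\begin{aligned}
t^{\frac1q}\|u(t)\|_{L^p}&+t^{\frac12+\frac1q}\|\nabla u(t)\|_{L^p}+t^{\frac12}\|u(t)\|_{L^\infty}+t\|\nabla u(t)\|_{L^\infty}\\
&+t\|u(t)\|_{\dot B^{1+\frac3p}_{p,\infty}}+t^{1+\frac1{2q}}\|u(t)\|_{\dot B^{1+\frac3p+\frac1q}_{p,\infty}}\lesssim\|u\|_E.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
For \eqref{sum}, apply H\"older's inequality on each interval $(2^{-n-1}t,2^{-n}t)$. The resulting geometric series converge because $q>2$.

For \eqref{lorentz}, let $\|f\|_X=1$, $k\in\{q,2q\}$ and $g(t)=t^{\frac1q-\frac1k}\|f(t)\|_{L^p}$. Since $r>k$, summing over the intervals $(2^nT,2^{n+1}T)$ gives $\int_T^\infty g^r\dd t\lesssim T^{1-r/k}$. Hence $|\{g>\lambda\}|\lesssim T+\lambda^{-r}T^{1-r/k}$, and we take $T=\lambda^{-k}$.

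By scaling, it suffices to prove \eqref{pointwise} at $t=1$. This bound and the continuity of $u$ follow from Lemma \ref{lem.trace}, since $2-\frac2r>2-\frac1q=1+\frac3p+\frac1q$. Finally, $u\in H^1_{\rm loc}$ because $p,r>2$.
\end{proof}

\begin{lem}\label{lem.heat}
\textup{(i)} Suppose that $w\in X$ satisfies $w_t-\Delta w=g$ for $t>0$, with $tg\in X$. Then $w\in E$ and
\[
\|w\|_E\lesssim\|w\|_X+\|tg\|_X.
\]
\textup{(ii)} Let $g=\p_tf+\p_jG_j$ in $\mathcal D'(\R\times\R^3)$, with vector fields $f\in X$ and $G_j\in Y$. There is a unique $w\in X$ such that $w_t-\Delta w=\PP g$ in $\mathcal D'(\R\times\R^3)$. We denote it by $Sg$. It is divergence-free, and
\[
\|Sg\|_X\lesssim\|f\|_X+\|G\|_Y.
\]
\end{lem}

\begin{proof}
By scaling, only the time interval $(1,2)$ has to be estimated. Let $A$ be the Duhamel operator of Lemma \ref{lem.MR}.

(i) Take $\chi\in C_c^\infty(\frac12,4)$ equal to $1$ on $[1,2]$. Uniqueness for the heat equation gives $\chi(t)w=A(\chi g+\chi'w)$, and we apply \eqref{MR}.

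(ii) By \eqref{sum}, elements of $X$ and $Y$ are integrable in time up to $t=0$. So $w$ is unique, and a divergence-free solution is
\[
w=\PP f+\Delta A\PP f+\p_jA\PP G_j.
\]
For $t\in(1,2)$, split the Duhamel integrals at $s=\frac12$. By \eqref{kernel}, the part $s<\frac12$ is bounded in $L^p$ by $C\int_0^{1/2}(\|f\|_{L^p}+\|G\|_{L^{p/2}})\dd s$, which \eqref{sum} controls. The part $s>\frac12$ is bounded in $L^r(1,2;L^p)$ by
\[
C\|f\|_{L^r(\frac12,2;L^p)}+C\|G\|_{L^r(\frac12,2;L^{p/2})}.
\]
For $f$ this is \eqref{MR}. For $G$ it is Young's inequality in time, as $\|\nabla e^{\tau\Delta}\|_{L^{p/2}\to L^p}\lesssim\tau^{-1+\frac1q}$ is integrable on $(0,2)$.
\end{proof}

Set $u_L=e^{t\Delta}m_0$. By \eqref{besov}, \eqref{product} and Lemma \ref{lem.heat}(i),
\begin{equation}\label{uL}
\|u_L\|_E\lesssim\|m_0\|_{\BP}.
\end{equation}
To an admissible pair $(\rho,u)$ we attach the linear operator
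\[
K_{\rho,u}w:=S\bigl(D_u(\rho w)-\p_tw\bigr)=S\bigl(\p_t((\rho-1)w)+\p_j(\rho u_jw)\bigr),\qquad w\in X.
\]
On $\R\times\R^3$ we have $(\p_t-\Delta)(u+K_{\rho,u}u)=\PP D_u(\rho u)-\Delta u$ and $(\p_t-\Delta)u_L=\delta_0m_0$. Therefore an admissible pair is a weak solution if and only if
\begin{equation}\label{fixed}
u=u_L-K_{\rho,u}u.
\end{equation}

\begin{prop}\label{prop.K}
If $(\rho,u)$ is admissible, then
\[
\|K_{\rho,u}\|_{X\to X}+\|K_{\rho,u}\|_{E\to E}\lesssim\theta(\rho,u).
\]
\end{prop}

\begin{proof}
The bound on $X$ follows from Lemma \ref{lem.heat}(ii) and \eqref{product}. If $w\in E$, the Leibniz rule and \eqref{mass} give
\begin{equation}\label{noncons}
D_u(\rho w)=\rho(w_t+u\cdot\nabla w)\quad\text{for }t>0.
\end{equation}
Thus $(\p_t-\Delta)K_{\rho,u}w=g$ for $t>0$, with $g=\PP\bigl((\rho-1)w_t+\rho u\cdot\nabla w\bigr)$. By \eqref{pointwise},
\[
\|tg\|_X\lesssim\|\rho-1\|_{L^\infty}\|tw_t\|_X+[u]\sup_{t>0}t\|\nabla w(t)\|_{L^\infty}\lesssim\theta(\rho,u)\|w\|_E.
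\]
Lemma \ref{lem.heat}(i) now gives the bound on $E$.
\end{proof}

\subsection{The density and the difference estimate}

Let $u\in E$ be divergence-free. By Lemma \ref{lem.spaces} it has a $C^1$ flow for $t>0$, which we start from time $1$:
\[
\p_t\psi_t(y)=u(t,\psi_t(y)),\qquad\psi_1(y)=y.
\]
Each $\psi_t$ is a measure-preserving diffeomorphism of $\R^3$.

\begin{lem}\label{lem.density}
Suppose $\|\rho_0-1\|_{L^\infty}\le1$. For each divergence-free $u\in E$ there is a density $\rho^u$ such that $(\rho^u,u)$ is admissible and $\|\rho^u(t)-1\|_{L^\infty}=\|\rho_0-1\|_{L^\infty}$ for all $t>0$.
\end{lem}

\begin{proof}
By \eqref{pointwise}, $|\psi_t-\psi_s|\lesssim\|u\|_E|\sqrt t-\sqrt s|$. So $\psi_t$ has a uniform limit $\psi_0$ as $t\to0$, and $\psi_t(y)-y$ is bounded for $t\le1$. Passing to the limit in $\int\varphi\circ\psi_t=\int\varphi$ for $\varphi\in C_c(\R^3)$, we see that $\psi_0$ also preserves Lebesgue measure.

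Define $\rho^u(t,\psi_t(y))=\rho_0(\psi_0(y))$. Then $\rho^u(t)$ has the same distribution as $\rho_0$, which gives the equality of norms. For $\varphi\in C_c^\infty(\R\times\R^3)$,
\[
\int_0^\infty\!\!\int\rho^u(\varphi_t+u\cdot\nabla\varphi)\dd x\dd t
=\int\rho_0(\psi_0(y))\int_0^\infty\frac{\mathrm d}{\mathrm dt}\varphi(t,\psi_t(y))\dd t\dd y
=-\int\rho_0\,\varphi(0,\cdot)\dd x.
\]
This is \eqref{mass}.
\end{proof}

In the next two statements, $(\rho,u)$ and $(\br,\bu)$ are admissible pairs with the same $\rho_0$. They need not solve the momentum equation. We put $w=u-\bu$ and assume that
\begin{equation}\label{lip}
\bu\in E,\qquad t\|\nabla\bu(t)\|_{L^\infty}\le\tfrac12\quad\text{for all }t>0.
\end{equation}

\begin{lem}\label{lem.F}
There is a vector field $F$ with $[F/t]\lesssim\|w\|_X$ such that, for $t>0$,
\begin{equation}\label{F}
D_{\bu}F=h:=\rho w+F\cdot\nabla\bu,\qquad\rho-\br=-\dive F.
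\end{equation}
\end{lem}

\begin{proof}
Let $\psi$ be the flow of $\bu$, and let $J_t=\p\psi_t/\p y$ be its Jacobian matrix. Gr\"onwall's lemma and \eqref{lip} give $|J_tJ_s^{-1}|\le(t/s)^{1/2}$ in operator norm, for $0<s\le t$. Define $F$ by
\begin{equation}\label{Fdef}
F(t,\psi_t(y))=\int_0^tJ_t(y)J_s(y)^{-1}(\rho w)(s,\psi_s(y))\dd s.
\end{equation}
Minkowski's inequality and \eqref{sum} yield $\|F(t)\|_{L^p}\lesssim t^{1-\frac1q}\|w\|_X$. Differentiating \eqref{Fdef} in $t$ gives $\frac{\mathrm d}{\mathrm dt}F(t,\psi_t(y))=h(t,\psi_t(y))$. After the change of variables $x=\psi_t(y)$, this is the weak form of $D_{\bu}F=h$.

Now let $\sigma=\rho-\br$. By \eqref{mass}, after modifying $\sigma$ on a null set of times,
\begin{equation}\label{sigma}
D_{\bu}\sigma=-\dive(\rho w),\qquad\sigma(s)=-\dive\int_0^s(\rho u-\br\bu)\dd\tau.
\end{equation}
In particular $\sigma$ is weak-$*$ continuous with values in $L^\infty$. Fix $t>0$ and $\varphi\in C_c^\infty(\R^3)$, and define $\phi$ by $\phi(s,\psi_s(y))=\varphi(\psi_t(y))$. This $C^1$ function has compact support in $x$ and satisfies
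\[
\p_s\phi+\bu\cdot\nabla\phi=0,\qquad(\nabla\phi)(s,\psi_s)=(J_tJ_s^{-1})^{\mathsf T}(\nabla\varphi)(\psi_t).
\]
Testing the first equation of \eqref{sigma} against $\phi$ on $(s,t)$, we get
\[
\int\sigma(t)\varphi\dd x-\int\sigma(s)\phi(s)\dd x=\int_s^t\!\!\int\rho w\cdot\nabla\phi\dd x\dd\tau.
\]
Let $s\to0$. By the second equation of \eqref{sigma}, the second integral on the left is $O(s^{1-\frac1q}s^{-\frac12})$, so it tends to zero. By \eqref{Fdef}, the right-hand side tends to $\int F(t)\cdot\nabla\varphi\dd x$. Hence $\sigma(t)=-\dive F(t)$.
\end{proof}

\begin{prop}\label{prop.diff}
The identity \eqref{key} holds in $\mathcal D'(\R\times\R^3)$, and
\[
\|K_{\rho,u}u-K_{\br,\bu}\bu\|_X\lesssim\bigl(\theta(\rho,u)+\|\bu\|_E\bigr)\|u-\bu\|_X.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem.F} and \eqref{lip}, $\|h\|_X\lesssim\|w\|_X$. For $t>0$ we have $F,h\in L^2_{\rm loc}$ and $\bu,\bu_j\bu\in H^1_{\rm loc}$. We may thus expand $u=\bu+w$ and use \eqref{F} with the Leibniz rule. This gives
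\begin{align}
\rho u-\br\bu&=h-\p_k(F_k\bu),\label{a}\\
\rho u_ju-\br\bu_j\bu&=\rho w_jw+\bu_jh+h_j\bu-\p_k(\bu_jF_k\bu),\label{b}\\
D_{\bu}(F_k\bu)&=h_k\bu+F_k\dot{\bu}.\label{c}
\end{align}
Apply $\p_t$ to \eqref{a}, apply $\p_j$ to \eqref{b}, and add. The last terms combine into $-\p_kD_{\bu}(F_k\bu)$. By \eqref{c}, the term $\p_j(h_j\bu)$ cancels, and we obtain \eqref{key} for $t>0$.

Let $G_j=\rho w_jw+\bu_jh-F_j\dot{\bu}$. Note that $\|t\dot{\bu}\|_X\le\|\bu\|_E$ by \eqref{lip}. From \eqref{product} and \eqref{pointwise} we get
\begin{align*}
\|G\|_Y&\lesssim[w]\|w\|_X+[\bu]\|h\|_X+[F/t]\,\|t\dot{\bu}\|_X\lesssim\bigl([u]+\|\bu\|_E\bigr)\|w\|_X,\\
\|h-w\|_X&\le\|(\rho-1)w\|_X+\|F\cdot\nabla\bu\|_X\lesssim\bigl(\|\rho-1\|_{L^\infty}+\|\bu\|_E\bigr)\|w\|_X.
\end{align*}
In particular, every function that is differentiated in \eqref{key} is locally integrable up to $t=0$. By \eqref{a}, the functions under $\p_t$ on the two sides differ by $\p_k(F_k\bu)$. Since $\|F_k\bu(t)\|_{L^{p/2}}=O(t^{1-\frac2q})$ tends to zero with $t$, extension by zero creates no Dirac mass. So \eqref{key} holds on $\R\times\R^3$. It follows that
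\[
K_{\rho,u}u-K_{\br,\bu}\bu=S\bigl(\p_t(h-w)+\p_jG_j\bigr),
\]
and Lemma \ref{lem.heat}(ii) gives the estimate.
\end{proof}

\subsection{Existence part of Theorem \ref{thm.main}}\label{sub.exist}

By \eqref{pointwise} and Propositions \ref{prop.K} and \ref{prop.diff}, we can fix $\eta\in(0,1)$, depending only on $p$, with the following property. If $(\rho,u)$ and $(\br,\bu)$ are admissible, $\theta(\rho,u)\le\eta$ and $\|\bu\|_E\le\eta$, then \eqref{lip} holds and
\begin{equation}\label{half}
\|K_{\rho,u}\|_{X\to X}\le\tfrac12,\qquad\|K_{\rho,u}\|_{E\to E}\le\tfrac12,\qquad
\|K_{\rho,u}u-K_{\br,\bu}\bu\|_X\le\tfrac12\|u-\bu\|_X.
\end{equation}

\smallskip
\noindent\emph{Step 1. The fixed point.} Let
\[
B=\{u\in E:\ \dive u=0,\ \|u\|_E\le2\|u_L\|_E\}.
\]
This set is complete for the distance of $X$. Indeed, if $u_n\in B$ converges in $X$, then $\p_tu_n$ and $\nabla^2u_n$ converge weakly in each $L^r(T,2T;L^p)$, and norms are weakly lower semicontinuous.

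By \eqref{uL}, there is $C_0=C_0(p)$ such that, for all $u\in B$, both $\|u\|_E$ and the left-hand side of \eqref{pointwise} are at most $C_0\|m_0\|_{\BP}$. Take $\varepsilon_0=\eta/(1+C_0)$. Under \eqref{small}, every $u\in B$ then satisfies $\|u\|_E\le\eta$ and $\theta(\rho^u,u)\le\eta$. By \eqref{half}, the map
\[
u\longmapsto u_L-K_{\rho^u,u}u
\]
sends $B$ into itself and is a contraction for the distance of $X$. Let $u$ be its fixed point and let $\rho=\rho^u$. By \eqref{fixed}, $(\rho,u)$ is a weak solution.

By \eqref{momentum} and \eqref{noncons}, $\PP(\Delta u-\rho\dot u)=0$ for $t>0$. So $\Delta u-\rho\dot u$ is a gradient $\nabla P$. As $u\in E$, we have $t\dot u,\,t\nabla P\in X$, and the solution is strong.

\smallskip
\noindent\emph{Step 2. Regularity of $\dot u$.} For $t>0$ we have the identities
\begin{align}
\PP\bigl(D_u(\rho\dot u)-\Delta\dot u\bigr)&=\PP\bigl(\p_jP\,\nabla u_j-\Delta u\cdot\nabla u-2\p_ku\cdot\nabla\p_ku\bigr)=:g_1,\label{g1}\\
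\Q(\p_t\dot u-\Delta\dot u)&=2\Q(u_t\cdot\nabla u)-\nabla(\p_iu_j\p_ju_i)=:g_2.\label{g2}
\end{align}
To get \eqref{g1}, insert $\rho\dot u=\Delta u-\nabla P$. The terms $\Delta u_t$ cancel, $\PP$ removes the gradients, and it remains to use
\begin{align*}
\p_j(u_j\Delta u)-\Delta(u\cdot\nabla u)&=-\Delta u\cdot\nabla u-2\p_ku\cdot\nabla\p_ku,\\
\p_j(u_j\nabla P)&=\nabla(u\cdot\nabla P)-\p_jP\,\nabla u_j.
\end{align*}
By mollification in $x$, these two formulas hold for any divergence-free $u\in W^{2,p}$ and any $\nabla P\in L^p$. To get \eqref{g2}, write $\Q\dot u=\nabla\Delta^{-1}\p_i\p_j(u_iu_j)$. Then apply $\p_t$ and $\Delta$, using the symmetry in $i,j$ and $\dive u=\dive u_t=0$. Since $t\nabla u$ is bounded and $tu_t,t\nabla^2u,t\nabla P\in X$, both $t^2g_1$ and $t^2g_2$ belong to $X$.

Put $K=K_{\rho,u}$, $z=t\dot u\in X$ and $b=z+Kz\in X$. For $t>0$,
\[
b_t-\Delta b=\PP\bigl(D_u(\rho z)-\Delta z\bigr)+\Q(z_t-\Delta z)=\PP(\rho\dot u)+\Q\dot u+t(g_1+g_2).
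\]
The right-hand side, multiplied by $t$, belongs to $X$. So $b\in E$ by Lemma \ref{lem.heat}(i). By \eqref{half}, the series $\sum_{n\ge0}(-K)^nb$ converges to $z$ in $X$, and it also converges in $E$. Hence $t\dot u\in E$.

\smallskip
\noindent\emph{Step 3. The listed properties.} The first one is given by Lemma \ref{lem.density}. The second and third follow from \eqref{lorentz}, because $\rho u$, $t\Delta u$, $t\nabla P$, $t\dot u$ and $t^2\Delta\dot u$ belong to $X$. The last two follow from \eqref{pointwise}, applied to $u$ and to $t\dot u$, and from the choice of $C_0$.\qed

\subsection{Uniqueness part of Theorem \ref{thm.main}}

Denote by $(\br,\bu)$ the solution of Subsection \ref{sub.exist}, for which $\|\bu\|_E\le\eta$. Let $(\rho,u)$ be a weak solution with the same data that satisfies \eqref{class}. Both pairs solve \eqref{fixed}, so \eqref{half} gives
\[
\|u-\bu\|_X=\|K_{\rho,u}u-K_{\br,\bu}\bu\|_X\le\tfrac12\|u-\bu\|_X.
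\]
Thus $u=\bu$. Then $F=0$ in Lemma \ref{lem.F}, and so $\rho=\br$. The equation determines $\nabla P$.

Finally, consider any solution of \eqref{INS} with the listed properties. Its velocity is in $H^1_{\rm loc}(\R^+\times\R^3)$, so the Leibniz rule puts the momentum equation in the form \eqref{momentum}. It also satisfies $\theta(\rho,u)\le(1+C_0)\varepsilon_0=\eta$. It therefore coincides with $(\br,\bu)$.\qed

\appendix

\section{The heat equation and Besov spaces}\label{app}

Young's inequality for the heat kernel gives
\begin{equation}\label{kernel}
\|\nabla^ke^{t\Delta}\|_{L^a\to L^b}\le C_k\,t^{-\frac k2-\frac32(\frac1a-\frac1b)},\qquad1\le a\le b\le\infty.
\end{equation}
Since $-1+\frac3p=-\frac2q$, the heat characterization of Besov spaces \cite[Theorem 2.34]{BCD} gives
\begin{equation}\label{besov}
[e^{t\Delta}m_0]\lesssim\|m_0\|_{\BP}.
\end{equation}
A solution $w\in L^1_{\rm loc}(\R;L^p)$ of $w_t=\Delta w$ on $\R\times\R^3$ that vanishes for $t<0$ is zero. Indeed, its space-time mollifications are classical solutions that are bounded on finite time intervals and vanish initially.

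\begin{lem}[{Maximal regularity, \cite[Theorem 7.3]{LR}}]\label{lem.MR}
Let $1<p,r<\infty$ and $Ag(t)=\int_0^te^{(t-s)\Delta}g(s)\dd s$. Then
\begin{equation}\label{MR}
\|\p_tAg\|_{L^r(\R^+;L^p)}+\|\nabla^2Ag\|_{L^r(\R^+;L^p)}\le C_{p,r}\|g\|_{L^r(\R^+;L^p)}.
\end{equation}
\end{lem}

The next lemma combines the trace theorem \cite[Theorem III.4.10.2]{Amann} with the identity $(L^p,W^{2,p})_{1-1/r,r}=B^{2-2/r}_{p,r}$ and the usual Besov embeddings; see \cite[Chapter 6]{BL}.

\begin{lem}\label{lem.trace}
Let $1<p,r<\infty$. Then
\[
W^{1,r}(1,2;L^p)\cap L^r(1,2;W^{2,p})\hookrightarrow C\bigl([1,2];B^{2-\frac2r}_{p,r}\bigr).
\]
If $2-\frac2r>1+\frac3p$, then $B^{2-2/r}_{p,r}(\R^3)$ embeds in $W^{1,p}$, in $C^1_b$, and in $\dot B^s_{p,\infty}$ for $0<s\le2-\frac2r$.
\end{lem}

\begin{thebibliography}{99}

\bibitem{Amann} H. Amann, {\it Linear and Quasilinear Parabolic Problems, Vol. I}. Birkh\"auser, 1995.

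\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, {\it Interpolation Spaces. An Introduction}. Springer, 1976.

\bibitem{CMP} M. Cannone, Y. Meyer and F. Planchon, Solutions auto-similaires des \'equations de Navier-Stokes. {\it S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles} (1993--1994), Exp. No. VIII.

\bibitem{Danchin} R. Danchin, Density-dependent incompressible viscous fluids in critical spaces. {\it Proc. Roy. Soc. Edinburgh Sect. A}, {\bf 133} (2003), 1311--1334.

\bibitem{DM} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible Navier-Stokes equations with variable density. {\it Comm. Pure Appl. Math.}, {\bf 65} (2012), 1458--1480.

\bibitem{DV} R. Danchin and I. Vasilyev, Density-dependent incompressible Navier-Stokes equations in critical tent spaces. arXiv:2305.09027.

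\bibitem{DW} R. Danchin and S. Wang, Global unique solutions for the inhomogeneous Navier-Stokes equations with only bounded density, in critical regularity spaces. {\it Comm. Math. Phys.}, {\bf 399} (2023), 1647--1688.

\bibitem{FR} E. Frieman and M. Rotenberg, On hydromagnetic stability of stationary equilibria. {\it Rev. Mod. Phys.}, {\bf 32} (1960), 898--902.

\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I. {\it Arch. Ration. Mech. Anal.}, {\bf 16} (1964), 269--315.

\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang and Z. Zhang, Global well-posedness and self-similar solution of the inhomogeneous Navier-Stokes system. arXiv:2412.00390.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density. arXiv:2406.19907.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data. {\it J. Differential Equations}, {\bf 120} (1995), 215--254.

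\bibitem{HNSWZZ} R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang and Z. Zhang, Solutions of the 3D inhomogeneous incompressible Navier-Stokes system with initial velocity in $\mathrm{VMO}^{-1}$. arXiv:2606.20207.

\bibitem{HPZ} J. Huang, M. Paicu and P. Zhang, Global well-posedness of incompressible inhomogeneous fluid systems with bounded density or non-Lipschitz velocity. {\it Arch. Ration. Mech. Anal.}, {\bf 209} (2013), 631--682.

\bibitem{Kato75} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems. {\it Arch. Ration. Mech. Anal.}, {\bf 58} (1975), 181--205.

\bibitem{Kato84} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions. {\it Math. Z.}, {\bf 187} (1984), 471--480.

\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations. {\it Adv. Math.}, {\bf 157} (2001), 22--35.

\bibitem{LR} P. G. Lemari\'e-Rieusset, {\it Recent Developments in the Navier-Stokes Problem}. Chapman \& Hall/CRC, 2002.

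\bibitem{Lions} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}. Oxford University Press, 1996.

\bibitem{Zhang} P. Zhang, Global Fujita-Kato solution of 3-D inhomogeneous incompressible Navier-Stokes system. {\it Adv. Math.}, {\bf 363} (2020), 107007.

\end{thebibliography}
\end{document}
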